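\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\tU}{\widetilde{U}}

\begin{document}

\title{Virtual limits of collapsing Ricci flows with almost nonnegative curvature in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

We prove a structure theorem for sequences of complete solutions $(M_i^n,g_i(t),O_i)$ to the Ricci flow with locally uniformly bounded geometry and almost nonnegative sectional curvature. The dimension is arbitrary, and nothing is assumed about injectivity radii or diameters. Chow, Glickenstein and Lu \cite{CGL} studied collapsing sequences of this kind on orientable 3-manifolds whose diameters tend to infinity. By patching together limits of local covers they built a 2-dimensional \emph{virtual limit}, and they showed that it is the cigar when the sequence comes from a Type IIb singularity. They expected the virtual limit to be a limit of covers of exhaustions of the $M_i$.

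Our main result, Theorem \ref{main}, constructs a virtual limit in every dimension and says how it is related to such covers. After passing to a subsequence there are exhaustions $U_i\subset M_i$, a single simply connected manifold $E^{n+b}$ with finite $\pi_2$, and an abelian Lie group $A$ acting on $E$, such that the universal covers are
\[
\tU_i=E/H_i .
\]
Here the $H_i\subset A$ are closed connected subgroups which act freely and whose Lie algebras converge. The solutions $g_i(t)$, pulled back to $E$, converge smoothly to an $A$-invariant transverse Ricci flow. So the only collapse that survives on the covers comes from tilting a subgroup of $A$.

The theorem decides when the expectation of \cite{CGL} holds. Covers of exhaustions have a smooth limit exactly when $H_i$ is independent of $i$ along a subsequence (Theorem \ref{dichotomy}). This is always so if $n=3$ and the diameters tend to infinity (Corollary \ref{three}). It can fail for each $n\geq4$, even with nonnegative curvature operator and infinite diameter (Example \ref{berger}). On the other hand, it holds in every dimension if the limit is complete for all future time, and then the covers converge to a solution on $\R^n$ (Theorem \ref{immortal}). This includes the sequences with almost nonnegative curvature that arise from Type IIb singularities (Corollary \ref{IIb}).

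If the complex sectional curvatures are almost nonnegative, which in dimension 3 is no further condition, we can say more. Then $E$ is the product of a complete manifold with $b\leq n/2$ compact Sasaki manifolds, and the $H_i$ tilt toward the Reeb fields (Theorem \ref{sasaki}). We do not prove the bound $b\leq n/2$ under the sectional curvature hypothesis alone, and we do not classify the deck groups of the $\tU_i$.

Compactness theorems for collapsing Ricci flows in all dimensions are due to Glickenstein \cite{Gl} and Lott \cite{L1}; see also \cite{Hu}, and \cite{L2} for collapse with a lower bound on the curvature operator. The limits in these compactness theorems are metric spaces or groupoids and record the geometry of local covers. The closest global result is that of Petrunin and Tuschmann \cite{PT}: closed simply connected manifolds with bounded curvature and diameter are \emph{diffeomorphic} to torus quotients of finitely many manifolds with finite $\pi_2$. See also \cite{PRT,FR,RY}. We take the universal torus bundle from \cite{PT}. Our limit objects are noncompact versions of the models of Haefliger and Salem \cite{HS} for Riemannian foliations. The new points in the construction are the smooth convergence of the metrics and the treatment of unbounded diameters and infinite fundamental groups, where the collapsing groups are noncompact and nonabelian. In dimension 3 the unwrapping of collapse by covers is a familiar technique (see \cite{An}), so the main interest is in higher dimensions.

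The construction rests on the fibration theorem of Fukaya and of Cheeger, Fukaya and Gromov \cite{F,CFG}. The immortal case uses a width argument modeled on that of Colding and Minicozzi \cite{CM}, with loops in place of 2-spheres. We write RF for Ricci flow and GH for Gromov-Hausdorff.

\section{Sequences with almost nonnegative curvature and their models}

\subsection{The definitions}

Let $n\geq2$ and $-\infty\leq\alpha<0<\omega\leq\infty$. Let $(M_i^n,g_i(t),O_i)$ be connected complete pointed solutions to the RF. We assume that each compact interval $J\subset(\alpha,\omega)$ lies in the time interval of $g_i$ for large $i$.

\begin{definition}\label{ansc}
The sequence has \textbf{almost nonnegative sectional curvature} (\textbf{ANSC}) if for all $J$, $\rho<\infty$ and $\ell\geq0$
\[
\limsup_{i\to\infty}\,\sup|\nabla^\ell Rm_i|<\infty,\qquad \liminf_{i\to\infty}\,\inf\,\sec_i\geq0,
\]
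where $\sup$ and $\inf$ are over $B_{g_i(0)}(O_i,\rho)\times J$. It \textbf{collapses} if $\operatorname{inj}_{g_i(0)}(O_i)\to0$. An \textbf{exhaustion} is a sequence of connected open sets $U_i\supset B_{g_i(0)}(O_i,\rho_i)$ with $\rho_i\to\infty$.
\end{definition}

For $n=3$ this is the ANSC condition of \cite{CGL}. We write $\tU_i$ for the universal cover of $U_i$, and $g_i(t)$ also for the lifted metrics.

\begin{definition}\label{model}
A \textbf{model} of rank $b$ consists of the following.
\begin{enumerate}
\item A pointed manifold $(E^{n+b},o)$ of the form $W\times\R^k$, with the product action of $A=T\times\R^k$. Here $T$ is a torus, $W$ is the interior of a compact $T$-manifold with possibly empty boundary, $W$ is simply connected, and $\pi_2(W)$ is finite.
\item A $b$-dimensional subspace $\fh\subset\ft=\operatorname{Lie}(T)$ whose nonzero elements vanish nowhere on $E$.
\item A smooth family $g(t)$, $t\in(\alpha,\omega)$, of $A$-invariant positive semidefinite symmetric 2-tensors on $E$ whose kernel is spanned by $\fh$.
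\end{enumerate}
The tensors $g(t)$ induce metrics on the $n$-dimensional \textbf{local quotients} of $E$ by $\fh$. We require that these solve the RF and have $\sec\geq0$. We also require $g(0)$ to be \textbf{complete}: for each $\rho$, the points joined to $o$ by paths of $g(0)$-length at most $\rho$ form a precompact set.
\end{definition}

A model of rank $0$ is an ordinary solution to the RF.

\begin{definition}\label{virtual}
A model is a \textbf{virtual limit} of the sequence if there are an exhaustion $U_i$, closed connected subgroups $H_i\subset A$ acting freely on $E$, and principal $H_i$-bundles $\pi_i:E\to\tU_i$ such that
\begin{enumerate}
\item the Lie algebras $\fh_i$ converge to $\fh$;
\item $\pi_i(o)$ lies over a point whose distance from $O_i$ tends to $0$;
\item $\pi_i^*g_i(t)\to g(t)$ smoothly on compact subsets of $E\times(\alpha,\omega)$.
\end{enumerate}
\end{definition}

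\subsection{The geometry of a model}\label{geometry}

In this subsection $g=g(0)$, and we use its invariance under $T$ only. Choose a $T$-invariant $\fh$-valued 1-form $\eta$ with $\eta(v)=v$ for $v\in\fh$. Then $\bar g=g+|\eta|^2$ is a complete $T$-invariant Riemannian metric. The projections to the local quotients are Riemannian submersions with horizontal bundle $\nu=\ker\eta$. Acting by a path in $\exp\fh$ makes any path horizontal without changing its $g$-length. Hence distances in $E/T$ depend only on $g$.

\begin{lemma}\label{concave}
If $\cC$ is a $T$-orbit and $\gamma$ is a unit speed horizontal geodesic, then $d(\cC,\gamma(s))^2-s^2$ is concave.
\end{lemma}

\begin{proof}
Fix $s_0$ and a shortest geodesic $c:[0,1]\to E$ from $\cC$ to $\gamma(s_0)$. It is horizontal, so it lies in an immersed $n$-manifold transverse to $\fh$, on which $g$ is a metric with $\sec\geq0$. Near $s_0$, slide $\gamma$ along the $\fh$-orbits to a geodesic of this manifold. This does not change $d(\cC,\gamma(s))$. Vary $c$ in this manifold, with endpoint $\gamma(s)$ and variation field $rX(r)$, where $X$ is parallel. The energies give an upper barrier for $d(\cC,\gamma(s))^2$ at $s_0$ with second derivative at most $2$.
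\end{proof}

Thus $E/T$ is an Alexandrov space of nonnegative curvature. By a \emph{horofunction} we mean a limit of functions $d(\cC_j,\cdot)-d(\cC_j,o)$, where the $T$-orbits $\cC_j$ tend to infinity. By the lemma, horofunctions are concave along all horizontal geodesics.

We also recall a consequence of the splitting theorem (see \cite{CG} for manifolds).

\begin{lemma}\label{split}
A complete finite dimensional Alexandrov space of nonnegative curvature is a product $\R^l\times S$, where $S$ contains no line. Its isometries are products, and the isometry group of $S$ has bounded orbits.
\end{lemma}

For the last statement, suppose $\varphi_j(z)\to\infty$ for isometries $\varphi_j$ of $S$. By Toponogov's theorem a pointed limit of $(S,\varphi_j(z))$ contains a line, but this limit is $(S,z)$.

\subsection{Examples}

Take any model, with $\eta$ chosen $A$-invariant, and any freely acting closed connected subgroups $H_i$ with $\fh_i\to\fh$. The quotient metrics of $(E,\bar g)/H_i$ pull back to tensors converging to $g(0)$. So these metrics satisfy the curvature conditions of Definition \ref{ansc}.

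\begin{example}\label{berger}
\upshape Fix $\mu>0$, and let $\xi$ be the Killing field of the round $S^3\subset\mathbb{C}^2$ which rotates the two coordinates with speeds $1$ and $\mu$. Divide $S^3\times\R$ by the flow of $\xi+i^{-1}\partial_u$. We get metrics on $S^3$ with $\sec\geq0$, uniformly bounded geometry and diameter, and volume tending to $0$. For $\mu=1$ they are the Berger spheres. For irrational $\mu$ the limiting algebra $\R\xi$ does not generate a closed subgroup.

The RFs starting from these metrics at a time $\alpha<0$ close to $0$ exist on a common interval $(\alpha,\omega)$. Their products with $\R^{n-3}$, $n\geq4$, form a collapsing ANSC sequence with nonnegative curvature operator and infinite diameter. The short geodesic loops at the origin lie in a slice $S^3$, so they are contractible in a ball of bounded radius. Hence all covers of all exhaustions collapse.
\end{example}

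\section{Review of the fibration theorem and first consequences}

\subsection{The theorem of Cheeger, Fukaya and Gromov}

Fix an ANSC sequence. We pass to subsequences without changing notation. Embed $O(n)$ in $K=SU(n+1)$, which is connected and has $\pi_1=\pi_2=0$. Let $F_i\to M_i$ be the principal $K$-bundle induced from the orthonormal frame bundle of $g_i(0)$. Its metric is the quotient of the product of the standard frame bundle metric with a bi-invariant metric on $K$.

The following is proved for frame bundles in \cite{F} and \cite[\S\S2--4 and Appendix 1]{CFG}. The constructions there are local and $O(n)$-equivariant, so they pass to $F_i$.

\begin{theorem}[Fukaya, Cheeger-Fukaya-Gromov]\label{cfg}
A subsequence of the $F_i$ converges in the pointed equivariant GH topology to a complete smooth Riemannian $K$-manifold $(Y,y_0)$. For each precompact invariant open set $Y'\subset Y$ and large $i$, there are open sets $U_i\subset M_i$ and equivariant fiber bundles $f_i:F_i|_{U_i}\to Y'$ with these properties.

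(a) The map $f_i$ is $o(1)$-close to the GH approximation and is an $o(1)$-almost Riemannian submersion. Its derivatives of each order are bounded independently of $i$, and its fibers have intrinsic diameter $o(1)$.

(b) Over small balls $B$ the bundle is $B\times\Gamma_i\backslash N_i$, with $\Gamma_i$ a lattice in a simply connected nilpotent group $N_i$. In these trivializations the right invariant fields of $N_i$ define a locally constant sheaf $\fn_i$ of vector fields on $F_i|_{U_i}$ which commutes with $K$.

(c) The sections of $\fn_i$ are Killing fields of a $K$-invariant metric $\hat g_i$, which differs from the given metric by $o(1)$ in each $C^\ell$ norm.
\end{theorem}

\subsection{The topology of the limit space}

The action of $K$ lifts to the universal cover $\tY$. We denote a lift of $y_0$ again by $y_0$.

\begin{lemma}\label{tame}
Each of $Y$ and $\tY$ contains a compact invariant smooth domain $\cC$ whose complement is equivariantly diffeomorphic to $\partial\cC\times(0,\infty)$. In particular $H_2(\tY;\mathbb{Z})$ is finitely generated.
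\end{lemma}

\begin{proof}
Let $Y^*$ be $Y$ or $\tY$. We first show that $Y^*/K$ has nonnegative curvature. Given a point of $Y/K$, pull back $g_i(0)$ to a small ball $B\subset\R^n$ by the exponential maps at points converging to it. In the limit we get a metric on $B$ with $\sec\geq0$, and the $f_i$ induce an equivariant Riemannian submersion from its $K$-bundle to $Y$. This bundle is simply connected, so the submersion lifts to each sheet of $Y^*$. The induced map $B\to Y^*/K$ takes small balls onto balls of the same radius. Therefore $Y^*/K$ has nonnegative curvature locally, and hence globally \cite{BGP}.

Now we use Gromov's critical point argument \cite{Gr}. Let $r=d(Ky_0,\cdot)$. If $z$ is critical for $r$, comparison in $Y^*/K$ gives
\[
r(z')^2\leq r(z)^2+d(Kz,Kz')^2\qquad\text{for all }z'.
\]
If $r(z')\geq2r(z)$, the comparison angle at $Ky_0$ between $Kz$ and $Kz'$ is then at least $\pi/3$. The space of directions is compact, so the critical points form a bounded set. Outside this set, the flow of a gradient-like field averaged over $K$ gives the product structure.
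\end{proof}

Apply Theorem \ref{cfg} to $Y_j=\cC\cup(\partial\cC\times(0,j))\subset Y$, and let $j=j(i)\to\infty$ slowly. By (a) and interpolation, the maps belonging to two fixed values of $j$ differ by $o(1)$ in each $C^\ell$ norm over compact subsets of the smaller domain. So the estimates of Theorem \ref{cfg} hold for the diagonal sequence over each compact subset of $Y$. Compose with an equivariant diffeomorphism $Y_j\to Y$ which is the identity on $Y_{j-1}$. We obtain an exhaustion $U_i$ and fiber bundles
\[
f_i:F_i|_{U_i}\to Y .
\]
For fixed $j$, the subset $f_i^{-1}(Y_j)/K$ of $U_i$ has bounded diameter and its inclusion is a homotopy equivalence. Also $Y$ is noncompact if the diameters tend to infinity. Thus at time $0$:
\begin{enumerate}
\item[(E1)] There is an $R$ such that, for large $i$, each loop in $B(O_i,1)$ which is contractible in $U_i$ is contractible in $B(O_i,R)$.
\item[(E2)] If $\operatorname{diam}M_i\to\infty$, the $U_i$ are noncompact.
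\end{enumerate}

\subsection{The actions on the universal covers}\label{actions}

Let $P_i$ be the pullback of $F_i$ to $\tU_i$. It is the universal cover of $F_i|_{U_i}$, and $f_i$ lifts to an equivariant fiber bundle $P_i\to\tY$. The fiber is $Z_i\backslash N_i$, where $Z_i$ is the image of $\pi_2(Y)\to\Gamma_i$. This image is central in the lattice $\Gamma_i$, hence in $N_i$.

On $P_i$ the sheaf $\fn_i$ is constant. It integrates to a $\hat g_i$-isometric action of $N_i$ which commutes with $K$ and makes $P_i\to\tY$ a principal $N_i/Z_i$-bundle. Fix $p_i\in P_i$ over $y_0$. Near the fiber of $p_i$, each element of $\Gamma_i$ acts as a deck transformation. Isometries which agree on an open set coincide, so \emph{$\Gamma_i\subset N_i$ acts on all of $P_i$ by deck transformations}.

Let $m=\dim N_i$. Identify $\fn_i$ with $\R^m$ by a basis which is orthonormal at $p_i$, and identify $N_i$ with $\R^m$ by the exponential map. Then $Z_i$ is a lattice in a central subspace $\ft_i\subset\R^m$. Put $T_i=\ft_i/Z_i$.

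\section{Constructing the virtual limit}

\subsection{Bounds for the actions}

We use the metric $\hat g_i$ on $P_i$. A sequence of tensors is \emph{bounded} if, on each ball of fixed radius about the base points, the tensors and their derivatives of each order are bounded uniformly for large $i$. For maps we also require that such balls be sent into balls of bounded radius. Let $\vartheta_i$ be the $\R^m$-valued connection form on $P_i$ whose kernel is orthogonal to the fibers.

\begin{lemma}\label{bounds}
The structure constants of $\fn_i$, the actions $\R^m\times P_i\to P_i$ and the forms $\vartheta_i$ are bounded.
\end{lemma}

\begin{proof}
Over a compact subset of $\tY$ the vertical distribution has bounded derivatives, so the fibers have bounded curvature. A left invariant metric on a nilpotent group has scalar curvature $-\frac14\sum|[\xi_a,\xi_c]|^2$, where $\{\xi_a\}$ is an orthonormal basis. This bounds the structure constants in any basis which is orthonormal at a point of such a fiber.

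It follows that $|\nabla\xi|\leq C|\xi|$ there for every $\xi\in\fn_i$. Indeed, if $X'$ is horizontal then $\langle\nabla_X\xi,X'\rangle=-\langle\xi,\nabla_XX'\rangle$. By skew symmetry only the purely vertical components remain, and Koszul's formula expresses these by the structure constants.

Integrating along paths, $|\xi|$ is uniformly comparable to $|\xi(p_i)|$ on each fixed ball. The equation $\nabla^2\xi=Rm*\xi$ bounds the higher derivatives. This bounds $\vartheta_i$. It also bounds the flows, since $|\xi|$ is constant along the flow lines of $\xi$.
\end{proof}

We may assume that the polynomial group laws of the $N_i$ converge to that of a nilpotent group $N=\R^m$. The fibers of $f_i$ have diameter $o(1)$, so every element of $N$ is a limit of elements of $\Gamma_i$.

The next lemma uses the simple connectivity of $\tY$. For a related holonomy estimate see \cite{Ta}.

\begin{lemma}\label{transition}
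If $s_i,s_i'$ are bounded sections of $P_i$ over a small ball $B\subset\tY$, then $s_i'=u_is_i$ for bounded maps $u_i:B\to N_i=\R^m$.
\end{lemma}

\begin{proof}
Let $y$ be the center of $B$. Join $s_i(y)$ to $s_i'(y)$ by a path of bounded speed. Its projection is a loop of bounded speed in the fixed simply connected manifold $\tY$. By the Arzel\`a-Ascoli theorem these loops have based null-homotopies with bounded Lipschitz constants. Lift the homotopies horizontally, starting from the given paths. By Gronwall's inequality we obtain paths of bounded length from $s_i(y)$ to $s_i'(y)$ inside the fiber.

Such a path is $u(r)s_i(y)$ with $u(0)=1$ and $\dot uu^{-1}$ bounded. In a nilpotent group this equation is solved by finitely many iterated integrals, so $u(1)$ is bounded. Lift the $N_i/Z_i$-valued transition function to $u_i:B\to N_i$ with $u_i(y)=u(1)$. Then
\begin{equation}\label{gauge}
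du_i\,u_i^{-1}=s_i'^*\vartheta_i-\operatorname{Ad}_{u_i}s_i^*\vartheta_i .
\end{equation}
Along a radius of $B$ the solution is $a_1u_i(y)a_2^{-1}$, where $a_1,a_2$ start at $1$ and solve $\dot a_1a_1^{-1}=s_i'^*\vartheta_i$ and $\dot a_2a_2^{-1}=s_i^*\vartheta_i$. This bounds $u_i$, and (\ref{gauge}) then bounds its derivatives.
\end{proof}

\subsection{Reduction to a torus bundle}

\begin{lemma}\label{reduction}
There are $K$-invariant principal $T_i$-subbundles $Q_i\subset P_i$ which contain $p_i$ and have bounded local sections near every point of $\tY$.
\end{lemma}

\begin{proof}
The structure group $N_i/\ft_i$ of $P_i/T_i$ is simply connected and nilpotent, so it has no nontrivial compact subgroup. Call a sequence of local sections of $P_i/T_i$ \emph{good} if the sections are $K$-equivariant and lift near each point to bounded sections of $P_i$. We need a good global section.

Let $D$ be a small geodesic disk normal to the $K$-orbit at $y\in\tY$. Choose points over $y$ at bounded distance from $p_i$, and lift the radii of $D$ horizontally from them. This gives bounded maps $s_i:D\to P_i$. The compact isotropy group $K_y$ commutes with the structure group, so it acts trivially on the fiber of $P_i/T_i$ over $y$. Hence $\kappa z\mapsto T_i\,\kappa s_i(z)$, for $\kappa\in K$ and $z\in D$, is a well defined good section over the tube $KD$.

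Two good sections are related on their common domain by $\sigma_i'=\exp(v_i)\sigma_i$, where $v_i$ is $K$-invariant. By Lemma \ref{transition}, $\exp(\chi v_i)\sigma_i$ is good for any fixed invariant cutoff function $\chi$. So we can patch, one tube at a time, over a locally finite cover. We start with the lift at $p_i$ over $y_0$ and let the later cutoffs vanish near $Ky_0$. Take $Q_i$ to be the preimage of the resulting section.
\end{proof}

The orthogonal projection of $\vartheta_i|_{Q_i}$ to $\ft_i$ is a $K$-invariant connection $\theta_i$ on $Q_i$. Its curvature $\Omega_i$ is a bounded $\ft_i$-valued 2-form on $\tY$. Also $P_i\cong Q_i\times\ft_i^\perp$, so $Q_i$ is simply connected.

\subsection{Comparison with the universal torus bundle}

Let $\Lambda=H_2(\tY;\mathbb{Z})/\text{torsion}$, $\ft=\Lambda\otimes\R$ and $T=\ft/\Lambda$. By Lemma \ref{tame}, $T$ is a finite dimensional torus. Choose a closed $K$-invariant $\ft$-valued 2-form $\Omega$ with $\int_c\Omega=c$ for $c\in\Lambda$.

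Over a simply connected manifold, torus bundles with connection are classified by their curvature, and every closed form with periods in the lattice occurs. Let $(Q,\theta)$ be the principal $T$-bundle with curvature $\Omega$. By the homotopy sequence, $Q$ is simply connected and $\pi_2(Q)$ is finite. The connection preserving lifts of elements of $K$ form a central extension of $K$ by $T$. It splits because $K$ is simply connected and semisimple. So $K$ acts on $(Q,\theta)$.

Define linear maps $e_i:\ft\to\ft_i\subset\R^m$ by $e_i(c)=\int_c\Omega_i$. They are bounded, so we may assume $e_i\to e$. Since $Q_i$ is simply connected,
\begin{equation}\label{onto}
e_i(\Lambda)=Z_i .
\end{equation}

\begin{lemma}\label{phi}
Fix $q_0\in Q$ over $y_0$. There are bounded $K$-equivariant maps $\Phi_i:Q\to Q_i\subset P_i$ covering the identity of $\tY$, with $\Phi_i(q_0)=p_i$ and
\[
\Phi_i(\exp(v)q)=\exp(e_iv)\Phi_i(q)\qquad\text{for }v\in\ft .
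\]
\end{lemma}

\begin{proof}
The forms $\Omega_i-e_i\Omega$ are bounded and exact. We claim that they have bounded primitives $\beta_i$. By Lemma \ref{tame}, $\tY$ is exhausted by compact simply connected domains. On each domain Hodge theory gives bounded $\ft_i$-valued primitives. Those on consecutive domains differ by differentials of bounded functions. Cutting off these functions, we correct the primitives inductively so that they agree on larger and larger sets. This proves the claim. By averaging we make $\beta_i$ invariant under $K$.

The connection $e_i\theta+\beta_i$ on $Q\times_TT_i$ has curvature $\Omega_i$. So there is a bundle map $\Phi_i$ with $\Phi_i(q_0)=p_i$ and $\Phi_i^*\theta_i=e_i\theta+\beta_i$. Its failure to commute with $K$ is a homomorphism $K\to T_i$, which must be trivial.

Let $s$ be a local section of $Q$, and $s_i$ bounded local sections of $Q_i$. Write $\Phi_i\circ s=\exp(u_i)s_i$. Then $du_i=e_is^*\theta+\beta_i-s_i^*\theta_i$ is bounded. By (\ref{onto}), $Z_i$ has bounded covering radius in $\ft_i$, so $u_i$ can be chosen bounded at one point. Hence $\Phi_i$ is bounded.
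\end{proof}

Since $K$ acts freely on $P_i$, it acts freely on $Q$. Put $W=Q/K$. This is the interior of a compact $T$-manifold, it is simply connected, and $\pi_2(W)=\pi_2(Q)$ is finite.

\subsection{The limit metric}

Consider the maps
\[
Q\times\R^m\to P_i,\qquad(q,x)\mapsto\exp(x)\Phi_i(q).
\]
They are principal bundles whose group $L_i$ is the kernel of
\[
T\times\R^m\to\R^m/Z_i,\qquad(\exp v,x)\mapsto e_iv+x .
\]
By (\ref{onto}), $L_i$ is connected. Its Lie algebra $\fl_i=\{(v,-e_iv)\}$ converges to $\fl=\{(v,-ev)\}$.

These maps are bounded. Their differentials have bounded right inverses on compact sets, because they cover the fixed submersion $Q\to\tY$ and, by Lemma \ref{bounds}, the $x$-derivatives form uniformly independent vertical frames. Dividing by $K$ gives principal $L_i$-bundles
\[
\Psi_i:W\times\R^m\to\tU_i
\]
with the same two properties.

On compact time intervals the metrics $g_i(t)$ are locally uniformly equivalent to $g_i(0)$ and have bounded derivatives in space and time \cite{H3}. So a subsequence of $\Psi_i^*g_i(t)$ converges smoothly to positive semidefinite tensors $g(t)$ of rank exactly $n$.

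\begin{lemma}\label{limit}
The kernel of $g(t)$ is spanned by $\fl$, whose nonzero elements vanish nowhere. The tensors $g(t)$ are invariant under $T$ and under left multiplication by $N$. On $n$-disks transverse to $\fl$ they solve the RF and have $\sec\geq0$.
\end{lemma}

\begin{proof}
The kernel contains $\fl$ and has dimension $\dim\fl$. Suppose $(v,-ev)$ vanishes at a point. Then $ev=0$, and at some $q\in Q$ the field $v$ equals the field of some $\zeta\in\operatorname{Lie}(K)$. So the fields $e_iv$ and $\zeta$ agree at $\Phi_i(q)$. The length of the first tends to $0$ by Lemma \ref{bounds}. The length of the second is at least $c|\zeta|$, with $c>0$ independent of $i$. Hence $\zeta=0$, and $v=0$ because $T$ acts freely on $Q$.

By \S\ref{actions}, $\Psi_i^*g_i(t)$ is invariant under left multiplication by $\Gamma_i$. So $g(t)$ is $N$-invariant. It is also $\fl$-invariant, and $e(\ft)$ is central in $N$, so it is $T$-invariant. On a small transverse disk, $\Psi_i$ is a local diffeomorphism for large $i$, which gives the last statement.
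\end{proof}

Put $\fh=\ker e$, and choose complements $\ft=\fh\oplus V$ and $\R^m=e(V)\oplus\R^k$. Let
\[
E=W\times\R^k,\quad A=T\times\R^k,\quad H_i=L_i\cap A,\quad\pi_i=\Psi_i|_E,\quad o=(Kq_0,0).
\]
Let $L_i'=\exp\{(v,-e_iv):v\in V\}$, and define $L'$ in the same way with $e$. For large $i$ we have $\R^m=e_i(V)\oplus\R^k$. Therefore
\[
T\times\R^m=A\times L_i',\qquad L_i=H_i\times L_i',\qquad W\times\R^m\cong E\times L_i' .
\]
So $H_i$ is closed and connected, $\pi_i$ is a principal $H_i$-bundle, and $\fh_i\to\fh$. The tensors $\pi_i^*g_i(t)$ converge to the restrictions of $g(t)$ to $E$, whose kernel is spanned by $\fh$. Identifying $E$ with $(W\times N)/L'$, we also get an action of $T\times N$ on $E$ which preserves $g(t)$.

\begin{lemma}
The tensor $g(0)$ is complete on $E$.
\end{lemma}

\begin{proof}
By Theorem \ref{cfg}(a), the projection $W\times N\to W/T=\tY/K$ does not increase $g(0)$-lengths. So paths of bounded length from $o$ stay in $W'\times N$ with $W'$ compact. Pull back a left invariant metric of $N/e(\ft)$ to $W'\times N$. The result is $N$-invariant and vanishes on the kernel of $g(0)$, so it is at most $Cg(0)$. Hence the paths also stay in a compact subset of $N/e(\ft)\cong\R^k$.
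\end{proof}

\subsection{The limit action is abelian}

It remains to prove invariance under $\R^k$. The groups $N_i$ need not be abelian, as almost flat manifolds show, and here we use the curvature sign a second time. The next lemma extends to all dimensions the commutativity of the limit local group proved in \cite{CGL}. Let $\fn=\operatorname{Lie}(N)$.

\begin{lemma}\label{abelian}
The fields in $[\fn,\fn]$ lie in the kernel of $g(t)$. Consequently $g(t)$ is $A$-invariant.
\end{lemma}

\begin{proof}
The kernel is independent of $t$, so we work on $E$ at $t=0$. By \S\ref{geometry}, $E/T=\R^l\times S$, and $N$ acts by product isometries with bounded orbits in $S$. Let $u_1,\dots,u_l$ be the Euclidean coordinates, vanishing at $o$. Both $u_a$ and $-u_a$ are horofunctions, so $u_a$ is affine along horizontal geodesics. Thus on the local quotients the $u_a$ are smooth and have parallel orthonormal gradients.

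An element $\xi\in\fn$ induces Killing fields on the local quotients. Write these as $\xi'+\xi''$, where $\xi'=\sum(\xi u_a)\nabla u_a$ is the Killing field induced on $\R^l$. The Killing field $\xi''$ preserves each $u_a$, so it commutes with $\nabla u_a$. Hence $|\xi''|$ descends to a continuous function on $S$, and it is bounded on each $N$-orbit.

For $\zeta\in\fn$ and $x\in E$, it follows that $(e^{s\operatorname{ad}\zeta}\xi)''(x)$ is bounded in $s$. It is polynomial in $s$, so it is constant. Thus $[\zeta,\xi]''=0$.

Write $\zeta'(u)=B_1u+b_1$ and $\xi'(u)=B_2u+b_2$ with $B_1,B_2$ skew. Nilpotent subalgebras of $\mathfrak{so}(l)$ are abelian, so $[\zeta',\xi']$ is the constant field $z=B_2b_1-B_1b_2$. By nilpotency $z$ is killed by powers of $B_1$ and of $B_2$, hence by $B_1$ and $B_2$. So $z$ is orthogonal to their images, and $z=0$. This proves the first statement.

Therefore $g(t)$ is pulled back from $W\times N/[N,N]$. In exponential coordinates the projection $N\to N/[N,N]$ is linear, and $N$ acts on the target by translations. So $g(t)$ is invariant under all translations of $\R^m$.
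\end{proof}

All the conditions of Definitions \ref{model} and \ref{virtual} have now been checked, which proves our main result.

\begin{theorem}\label{main}
In every dimension, every ANSC sequence has a subsequence with a virtual limit. The exhaustion can be chosen to satisfy (E1) and (E2).
\end{theorem}

The GH limit of the sequence at time $0$ is $Y/K$. It is the quotient of $E/A=\tY/K$ by the discrete group $\pi_1(Y)$.

\section{Classifying the virtual limits}

From now on we consider a sequence and a virtual limit as in Theorem \ref{main}.

\subsection{When the virtual limit is a limit of covers}

\begin{theorem}\label{dichotomy}
After passing to a subsequence, exactly one of the following holds.

(A) $\fh_i=\fh$ for all $i$. Then $H=\exp\fh$ is a torus acting freely, and $(\tU_i,g_i(t))$ converges smoothly to the solution $(E/H,g(t))$, which is complete at time $0$.

(B) $\fh_i\neq\fh$ for all $i$. Then in any covers of any exhaustion the injectivity radius over $O_i$ tends to $0$, and each $\tU_i$ has a circle action without fixed points.
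\end{theorem}

\begin{proof}
The assertions in (A) are immediate. Assume $\fh_i\neq\fh$ for all $i$.

\emph{Collapse.} Suppose that the injectivity radius of $\tU_i$ at $\pi_i(o)$ is bounded below along a subsequence. Then for large $i$, $\pi_i$ is injective on a fixed small $n$-disk $D$ through $o$ transverse to $\fh$. Choose $\varepsilon$ so that the nonzero elements of $\Lambda$ have norm greater than $2\varepsilon$. By the inverse function theorem there is a $\delta\in(0,\varepsilon)$, independent of large $i$, with this property: for $a\in\operatorname{Lie}(A)$ with $|a|<\delta$, we have $\exp(a)o=\exp(v')x$ for some $x\in D$ and some $v'\in\fh_i$ with $|v'|<\varepsilon$.

Let $\lambda\in\Lambda$ and $v\in\fh_i$ satisfy $|v-\lambda|<\delta$, and take $a=v-\lambda$. Injectivity on $D$ gives $x=o$. Since $H_i$ acts freely, $v-v'\in\Lambda$. Then $|v-v'-\lambda|<2\varepsilon$ forces $\lambda=v-v'\in\fh_i$.

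So each $\lambda\in\Lambda$ at distance less than $\delta$ from $\fh$ lies in $\fh_i$ for large $i$. The span of these $\lambda$ contains $\fh$, because every line in $\fh\subset\ft$ returns arbitrarily close to $\Lambda$ at arbitrarily large distances. Finitely many of them generate this span. Hence $\fh\subset\fh_i$ for large $i$, a contradiction.

The curvature is bounded, so $\tU_i$ has geodesic loops over $O_i$ with lengths tending to $0$. By (E1) their projections are contractible in $B(O_i,R)$. They therefore lift to loops in every cover of every exhaustion, for large $i$.

\emph{The circle action.} The group $T$ acts on $\tU_i=E/H_i$. Suppose it fixes the image of $(w,u)\in W\times\R^k$. Since $H_i$ acts freely, $T=T_w\times(H_i\cap T)$, where $T_w$ is the isotropy group of $w$. Since $\fh\cap\ft_w=0$, the codimension of $T_w$ is at least $b$. So
\[
H_i\subset T,\qquad T=T_w\times H_i,\qquad\ft=\ft_w\oplus\fh .
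\]
There are only finitely many groups $T_w$. If one of them occurred here for infinitely many $i$, the projections $\ft\to\ft_w$ along $\fh_i$ would preserve $\Lambda$ and converge to the projection along $\fh$. They would eventually equal it, contrary to $\fh_i\neq\fh$.

Thus for large $i$ the isotropy algebras $\ft\cap(\ft_w+\fh_i)$ of the action on $\tU_i$ are finitely many proper subspaces of $\ft$. A rational line outside them gives the circle.
\end{proof}

\begin{corollary}\label{three}
If $n=3$ and the diameters tend to infinity, then (A) holds.
\end{corollary}

\begin{proof}
Otherwise, by (E2), $\tU_i$ is a Seifert fibration over a noncompact 2-orbifold with trivial orbifold fundamental group. Noncompact 2-orbifolds are good, so the base is $\R^2$. Then $\tU_i\cong\R^2\times S^1$, which is not simply connected.
\end{proof}

Under the hypotheses of \cite{CGL} the limits of local covers split, so $E/H=\Sigma^2\times\R$. The surface constructed there and $\Sigma$ are complete, simply connected and real analytic \cite{Ko}, and they have isometric open subsets. Hence they are isometric, and the covers $\tU_i$ converge to the product of that surface with a line.

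\subsection{Almost nonnegative complex sectional curvature}

The complex sectional curvatures are the values of the Hermitian extension of the curvature operator on decomposable complex 2-vectors of unit length. They are almost nonnegative if the curvature operator is.

\begin{theorem}\label{sasaki}
Suppose that at time $0$ the lower bound in Definition \ref{ansc} holds for the complex sectional curvatures. Then for a suitable $\eta$ and a suitable norm on $\fh$ there is an isometry
\[
(E,g(0)+|\eta|^2)=E_0\times\Sigma_1\times\dots\times\Sigma_b .
\]
Here $E_0$ is complete with nonnegative complex sectional curvature. The $\Sigma_j$ are compact simply connected Sasaki manifolds with irreducible transverse holonomy, and their Reeb fields span $\fh$. In particular $b\leq n/2$.
\end{theorem}

\begin{proof}
We start with any $\eta$ as in \S\ref{geometry}. A form is \emph{basic} if it is $T$-invariant and its contractions with $\fh$ vanish. Covariant derivatives are taken on the local quotients.

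\textbf{Step 1}: Cohomology. A closed basic 2-form $\sigma$ has a $T$-invariant primitive $\eta'$, since $H^2(E;\R)=0$. For $v\in\fh$ the function $\eta'(v)$ is constant. It does not depend on the choice of $\eta'$, because closed invariant 1-forms are differentials of invariant functions. This defines $c(\sigma)\in\fh^*$.

The map $c$ vanishes on differentials of basic forms, and $c(d(\lambda\circ\eta))=\lambda$ for $\lambda\in\fh^*$. It is continuous in $L^2_{\rm loc}$, since on a compact simply connected invariant domain Hodge theory bounds a primitive in $L^2$. We shall represent each $\lambda$ by a parallel form.

\textbf{Step 2}: A convex weight. Let $\phi$ be the supremum of $0$ and the negatives of all horofunctions. It is invariant, Lipschitz, and convex on the local quotients. It is proper. Otherwise a sublevel set would contain shortest paths from $To$ to orbits tending to infinity, hence a ray of $E/T$, and $\phi$ is unbounded along such a ray. Fix $\lambda$ and put $\sigma^*=d(\lambda\circ\eta)$. After composing $\phi$ with an increasing convex function, chosen independently of $\lambda$, we have $\int_E|\sigma^*|^2e^{-\phi}<\infty$.

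For each $\varepsilon>0$ there is a smooth invariant $\phi_\varepsilon$ with $|\phi_\varepsilon-\phi|\leq\varepsilon$ and $\nabla^2\phi_\varepsilon\geq-\varepsilon$. This is the approximation of Greene and Wu \cite{GW}. Convolution by the horizontal exponential map is $T$-invariant, and on the local quotients it is the usual Riemannian convolution. It gives the approximations on compact sets. These are patched by regularized maxima, using invariant cutoff functions.

\textbf{Step 3}: Parallel representatives. Consider the forms $\sigma^*+d\beta$ with $\beta$ basic and compactly supported. Let $\sigma_\varepsilon$ have least norm in their closure in $L^2(e^{-\phi_\varepsilon})$. It is basic and weakly closed.

The action of $\fh$ gives charts $D\times B$, with $D$ a local quotient and $s\in B\subset\fh$. In such a chart $\eta=ds+a$ for a form $a$ on $D$, and the volume form is $d\mathrm{vol}_D\,ds$. Use as $\beta$ the $T$-average of $\chi(s)\beta_D$, where $\chi$ and $\beta_D$ have compact support. The terms containing derivatives of $\chi$ integrate to zero over $B$. We find that
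\begin{equation}\label{coclosed}
d^*(e^{-\phi_\varepsilon}\sigma_\varepsilon)=0\quad\text{weakly on }D .
\end{equation}
So $\sigma_\varepsilon$ is smooth, and $c(\sigma_\varepsilon)=\lambda$ by Step 1. The same charts show that invariant horizontal fields have the same divergence on $E$ as on $D$.

The Weitzenb\"ock curvature term of a 2-form $\sigma$ is $\sum_r|r(\sigma)|^2\langle Rm\,\Xi_r,\overline{\Xi}_r\rangle$, up to a positive factor. Here the $\Xi_r$ are unit root vectors for a Cartan subalgebra of $\mathfrak{so}(n)$ containing $\sigma$. They are decomposable, so the term is nonnegative (compare \cite{MW}). The weighted Bochner formula gives
\[
\tfrac12(\Delta-\nabla\phi_\varepsilon\cdot\nabla)|\sigma_\varepsilon|^2\geq|\nabla\sigma_\varepsilon|^2-2\varepsilon|\sigma_\varepsilon|^2 .
\]
Integrating against invariant cutoff functions on the complete manifold $E$,
\[
\int_E|\nabla\sigma_\varepsilon|^2e^{-\phi_\varepsilon}\leq4\varepsilon\int_E|\sigma_\varepsilon|^2e^{-\phi_\varepsilon}\leq C\varepsilon .
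\]
So as $\varepsilon\to0$ a subsequence converges in $L^2_{\rm loc}$ to a parallel basic form $\sigma$ with $c(\sigma)=\lambda$. The limit of (\ref{coclosed}) says that $\sigma(\nabla\phi,\cdot)=0$ almost everywhere.

\textbf{Step 4}: The splitting. The local quotients define a metric connection on $\nu$. Its holonomy group is connected, as $E$ is simply connected. Decompose $\nu$ into the trivial part $\nu_0$ and irreducible parts $\nu_j$. By the Bianchi identity and the Ambrose-Singer theorem, the holonomy algebra is a direct sum of algebras acting on the separate $\nu_j$.

For $j\geq1$, $\nu_j$ carries at most one parallel 2-form up to scale. Otherwise it would be hyperk\"ahler, hence Ricci flat, hence flat because $\sec\geq0$. Let $\sigma_j$ be its K\"ahler form when there is one. It is invariant under the connected group $T$. Then
\[
\sigma=\sigma_0+\sum a_j\sigma_j,
\]
with $\sigma_0$ supported on $\nu_0$, and $\phi$ is constant along $\nu_j$ whenever $a_j\neq0$. We have $\sigma_0=d(\sum a_{pq}u_p\,du_q)$ for functions $u_p$ that are constant along $\fh$. Averaging this primitive shows that $c(\sigma_0)=0$.

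Since $\lambda$ was arbitrary, we may number the factors so that $c(\sigma_1),\dots,c(\sigma_b)$ is a basis of $\fh^*$ and $\phi$ is constant along $\nu_1,\dots,\nu_b$. Choose invariant forms $\eta_j$ with $d\eta_j=2\sigma_j$, and let $\xi_j\in\fh$ be the dual basis. Consider the complete metric $g(0)+\sum\eta_j^2$.

Locally $D=D_0\times D_1\times\dots\times D_b$, with $D_j$ tangent to $\nu_j$ for $j\geq1$, and $\xi_j=\partial/\partial s_j$. After adding a function on $D$ to $s_j$, the form $\eta_j-ds_j$ is pulled back from $D_j$. So the metric is locally the product of $D_0$ with $b$ Sasaki metrics. The tangent distributions of the factors are globally defined, and the de Rham theorem gives the splitting. The proper function $\phi$ is constant on each slice $\Sigma_j$, so $\Sigma_j$ is compact.
\end{proof}

\begin{remark}
\upshape The bound $b\leq n/2$ is attained by products of round 2-spheres. Each $\Sigma_j$ has $b_2=0$ and nonnegative transverse bisectional curvature. By He and Sun \cite[Theorem 2]{HeS}, a compact simply connected Sasaki manifold with these properties is a weighted Sasaki sphere or a circle bundle over a compact irreducible Hermitian symmetric space. If the limits of local covers have no nonflat K\"ahler factor, then $b=0$ and (A) holds.
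\end{remark}

\section{Immortal sequences and Type IIb singularities}

\subsection{Contracting families of loops}

Let $\cE_t(\gamma)=\int_0^1|\gamma'|_{g(t)}^2$ be the energy on the space of $H^1$ loops based at a point $p$.

\begin{lemma}\label{width}
Let $(M^n,g(t))$, $t\in[0,\tau]$, be a solution to the RF, possibly incomplete. Suppose that a compact set $\cC$ contains $B_{g(t)}(p,\sqrt\tau)$ for all $t$, and that $\sec\geq-1/(2n\tau)$ on $\cC\times[0,\tau]$. Then for $q\geq2$, every based map from $S^{q-1}$ to the loop space on which $\cE_0<\tau$ is null-homotopic.
\end{lemma}

\begin{proof}
Suppose not. Let $w(t)$ be the infimum of $\max\cE_t$ over the based homotopy class. Then $w(t)>0$, since loops of small energy lie in a contractible ball. Loops with $\cE_t<\tau$ lie in $\cC$. So if $w(t)<\tau$, then $w(s)\leq e^{C|s-t|}w(t)$ for all $s$. In particular $w$ is continuous where $w<\tau$. We show that its upper right derivative is at most $-6$ there. This gives $w(\tau)\leq w(0)-6\tau<0$, a contradiction.

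Fix $t$ with $w=w(t)<\tau$. The Palais-Smale condition holds below the level $\tau$. Take a minimizing sequence of maps, and let $G_j$ be their images under the negative gradient flow of $\cE_t$ for unit time. Suppose $\gamma_j\in G_j(S^{q-1})$ and $\cE_t(\gamma_j)\to w$. The energy drops by $o(1)$ along the flow line ending at $\gamma_j$. So this flow line has length $o(1)$ and contains a point with gradient $o(1)$. Hence a subsequence of the $\gamma_j$ converges in $H^1$ to a geodesic loop $\gamma$ of energy $w$.

The index form of $\gamma$ is not positive definite. If it were, there would be a small ball about $\gamma$, not containing the constant loop, on whose boundary $\cE_t\geq w+\delta$ for some $\delta>0$. The connected set $G_j(S^{q-1})$ contains $\gamma_j$ and the constant loop, so it would meet this boundary. That is impossible for large $j$.

So there is a nonzero field $X$ along $\gamma$, vanishing at both ends, with
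\[
4\max|X|^2\leq\int_0^1|X'|^2\leq\int_0^1\langle R(X,\gamma')\gamma',X\rangle\leq\max|X|^2\int_0^1\bigl(Rc(\gamma',\gamma')+\tfrac12\bigr).
\]
The first inequality is Cauchy-Schwarz on each side of a maximum point of $|X|$. The last holds because all eigenvalues of $R(\cdot,\gamma')\gamma'$ are at least $-1/(2n)$. Therefore
\[
\partial_t\cE_t(\gamma)=-2\int_0^1Rc(\gamma',\gamma')\leq-7 .
\]

It follows that for some $\delta>0$ and all large $j$, every loop of $G_j$ with $\cE_t>w-\delta$ has $\partial_t\cE_t\leq-6$. The first two time derivatives of the energy are uniformly bounded on the loops of the $G_j$. Letting $j\to\infty$, we get for small $s>0$
\[
w(t+s)\leq\max\{w-6s+Cs^2,\ w-\delta+Cs\},
\]
as required.
\end{proof}

\subsection{The virtual limit of an immortal sequence}

\begin{theorem}\label{immortal}
Suppose that $\omega=\infty$ and that the virtual limit is complete at every time. The latter holds if, for each $J$, the bound on $|Rm_i|$ in Definition \ref{ansc} is independent of $\rho$. Then $b=0$, $E$ is diffeomorphic to $\R^n$, and $(\tU_i,g_i(t))$ converges smoothly to $(E,g(t))$. If the sequence collapses, then $(E,g(0))$ splits off a line.
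\end{theorem}

\begin{proof}
A curvature bound independent of $\rho$ makes each $g(t)$ uniformly equivalent to $g(0)$, which gives the statement on completeness.

Let $G:S^q\to E$ be a smooth based map, $q\geq2$. View it as a based family of loops at $o$, and choose $\tau$ larger than their $g(0)$-energies. Let $\mathcal{B}$ be the closure of the set of points at $g(\tau)$-distance at most $2\sqrt\tau+1$ from $o$. It is compact.

We have $g(t)\geq g(\tau)$ for $t\leq\tau$. For large $i$, $d\pi_i|_\nu$ is an isomorphism which distorts lengths by a factor less than $2$ on $\mathcal{B}\times[0,\tau]$. So paths from $\pi_i(o)$ of $g_i(t)$-length at most $\sqrt\tau$ lift to horizontal paths in $\mathcal{B}$. For large $i$, Lemma \ref{width} therefore applies to $\tU_i$ with $\cC=\pi_i(\mathcal{B})$, and $\pi_i\circ G$ is null-homotopic. The fiber $H_i$ is aspherical, so $G$ is null-homotopic.

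Thus $E$ and $W$ are contractible. Removing an invariant collar from $W$ leaves a compact contractible $T$-manifold. By the Lefschetz theorem every element of $\ft$ has a zero on it. Hence $\fh=0$, and the $\pi_i$ are diffeomorphisms. By the soul theorem \cite{CG}, $E$ is diffeomorphic to $\R^n$.

Suppose that the sequence collapses. Then there are nontrivial deck transformations $\gamma_i$ which move $\pi_i(o)$ by $o(1)$. They have infinite order, since they generate free actions on $\R^n$. So for each $r>0$ some power of $\gamma_i$ moves $\pi_i(o)$ by $r+o(1)$. In the limit we get an isometry of $(E,g(0))$ which moves $o$ by $r$. By Lemma \ref{split}, $E$ splits off a line.
\end{proof}

\begin{remark}
\upshape Sectional curvature cannot be replaced by Ricci curvature here. Foscolo, Haskins and Nordstr\"om \cite{FHN} construct complete Ricci flat metrics on simply connected circle bundles which collapse to the base with bounded curvature. These are static solutions, and all covers of their exhaustions collapse.
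\end{remark}

\subsection{Hamilton's dilations}

Let $(M^n,g(t))$, $t\in[0,\infty)$, be complete, with bounded curvature on compact time intervals and $\sup t|Rm|=\infty$. Following \cite[\S16]{H4}, take $\tau_i\to\infty$. Choose $(x_i,t_i)$ at which $t(\tau_i-t)|Rm|$ is at least $1-o(1)$ times its supremum on $M\times[0,\tau_i]$, and dilate so that $|Rm_i|(x_i,0)=1$. The time intervals of the dilated solutions exhaust $\R$, and $|Rm_i|\leq1+o(1)$ on $M\times J$ for each compact $J$. Shi's estimates bound the derivatives. For $n=3$ the sequence has ANSC \cite[\S2.3]{CGL}.

\begin{corollary}\label{IIb}
(i) If the dilated sequence has ANSC, then the universal covers of an exhaustion subconverge smoothly to a complete nonflat eternal solution on $\R^n$ with bounded nonnegative sectional curvature. If $n=3$ and the sequence collapses, the limit is the product of the cigar with a line.

(ii) Suppose that for each $\varepsilon>0$ the complex sectional curvatures of $g(t)$ are at least $-\varepsilon|Rm|-C_\varepsilon/t$. Choose the points and dilations using the scalar curvature $R$ in place of $|Rm|$. Then the universal covers of an exhaustion subconverge to a nonflat steady gradient soliton on $\R^n$.
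\end{corollary}

\begin{proof}
The first assertion is Theorem \ref{immortal}. In (ii) we have $|Rm|\leq C(n)R+C/t$. So the dilated solutions again have uniformly bounded curvature, and their complex sectional curvatures are almost nonnegative. Theorem \ref{immortal} gives an eternal limit on $\R^n$ with $R\leq R(o,0)=1$.

In both cases apply the strong maximum principle \cite{H1} to the Ricci tensor, whose reaction term is nonnegative when $\sec\geq0$. Together with uniqueness \cite{CZ}, it splits the limit as the product of a Euclidean space and an eternal solution with positive Ricci curvature.

If $n=3$ and the sequence collapses, the second factor is a surface whose curvature attains its space-time maximum. It is the cigar by \cite{H2}. For (ii) we use Brendle's extension \cite{Br} of that theorem. It states that a complete simply connected ancient solution with nonnegative complex sectional curvature and positive Ricci curvature, whose scalar curvature attains its supremum at an interior point of space-time, is a steady gradient soliton.
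\end{proof}

\end{document}
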